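# Exceptional Formal Higher Spin Gravities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the formal Higher Spin Gravity in $AdS_5$ associated with any finite collection of free four-dimensional conformal fields, and we prove that it is unique among $A_\infty$-deformations. This covers the $\mathcal N=4$ Maxwell multiplet, whose dual is the $\mathcal N=8$ theory with $hs(2,2|4)$ symmetry. The standard method, based on an associative deformation of the higher spin algebra, turns out to apply if and only if all helicities are at most $1/2$ in absolute value. Beyond this bound the deformation does not exist, but the field equations do. Their vertices are the higher products on the Ext-algebra of a module over the deformed algebra of the scalar field. We also prove that the Type-A theory in $AdS_{d+1}$ is unique for every $d\ge4$.

## 1 Introduction

A Higher Spin Gravity gauges the symmetry algebra $A$ of a free CFT. Its fields are a one-form $\omega$ with values in $A$ and a zero-form $C$ with values in a twisted adjoint module $M$. In the formal version of the problem, which goes back to [2], one disregards locality and looks for consistent equations

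$$d\Phi=\mathcal V_2(\Phi,\Phi)+\mathcal V_3(\Phi,\Phi,\Phi)+\dots,\qquad \Phi=\omega+C, \tag{1.1}$$

with $\mathcal V_2$ fixed by $A$ and $M$.

Sharapov and Skvortsov [1] expressed all the vertices through a one-parameter associative deformation of $A\rtimes\mathbb Z_2$, where $\mathbb Z_2$ is generated by the reflection $\pi$ of the AdS translations. The cubic vertex then factorizes as $\phi(\omega,\omega)C$, with $\phi$ a Hochschild two-cocycle. They argued that this solves the problem for every free CFT and that the two deformation problems are equivalent. A footnote leaves open the existence of exceptional solutions that do not factorize.

The approach was later used to study vertices and observables in $AdS_4$ [3] and to construct the bosonic theory in $AdS_5$ [4]. The authors of [4] expected it to extend to the $\mathcal N=8$ theory. Free equations for that theory were found by Sezgin and Sundell in 2001 [5], and we know of no nonlinear completion in the literature.

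We settle these questions in five dimensions. For every free four-dimensional CFT we show that:

1. the formal equations exist to all orders and are unique up to field redefinitions;
2. if some helicity has absolute value at least one, there is no cocycle $\phi$, so the equivalence proposed in [1] fails and the only solution is exceptional;
3. if helicities $\ge1$ and $\le-1$ both occur, the twisted adjoint module admits no nontrivial cubic vertex, and the theory lives on an explicit submodule of finite codimension;
4. over $AdS_5$ the cubic vertex sources all gauge fields outside a finite-dimensional quotient of $A$.

For the free scalar in any dimension $d\ge4$ we prove that there are no exceptional solutions at any order. Uniqueness of this Type-A theory [6] was previously argued within its generating equations [7]. Here it is established among all $A_\infty$-deformations.

Several ingredients are borrowed. Higher products on Ext-algebras are classical [9, 10], and $A_\infty$-structures on the sum of an algebra and an invertible bimodule are Seidel's noncommutative divisors [11]. The deformed Type-A algebra is that of [1, 6]. The bimodules relating different helicities are familiar from differential operators invariant under a torus [12]. Removing higher vertices by a redefinition of $C$ is an idea from [8]. The new step is to keep the scalar's deformed algebra fixed and to obtain all other theories from its modules, including modules that do not deform with it.

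Sect. 2 gives the general construction and a uniqueness criterion. Sect. 3 treats the Type-A theory, and Sect. 4 treats five dimensions.

## 2 Formal Higher Spin Gravities

We first state the problem for an arbitrary algebra and bimodule. We then describe a source of solutions and a test for their uniqueness. All algebras are complex. Ext without a subscript is taken in the category of $A$-bimodules, so that $HH^i(A,X)=\mathrm{Ext}^i(A,X)$.

### 2.1 Problem

Place a unital algebra $A$ in degree zero and an $A$-bimodule $M$ in degree one. A *theory* on $(A,M)$ is an $A_\infty$-structure $\mathcal V=\mathcal V_2+\mathcal V_3+\dots$ on $A\oplus M$. Here $\mathcal V_n$ has degree $2-n$, and $\mathcal V_2$ consists of the product of $A$ and its two actions on $M$. The Stasheff identities make (1.1) consistent and gauge invariant, also after tensoring with matrices. This is the setting of [1, 13].

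Two theories are *equivalent* if they are related by an $A_\infty$-isomorphism whose linear part at most rescales $M$. When fermions are present, all maps are taken to be even.

Define the *weight* of a multilinear map as its number of $M$-arguments, minus one if its value lies in $M$. Let $H^i_l$ be the weight-$l$ Hochschild cohomology of $(A\oplus M,\mathcal V_2)$. The vertex $\mathcal V_{l+2}$ is a two-cochain of weight $l$, and field redefinitions are generated by one-cochains.

Write $M^l$ for the $l$-th derived tensor power of $M$ over $A$. The $M$-valued cochains form a subcomplex. It and its quotient are the bar complexes computing $\mathrm{Ext}(M^{l+1},M)$ and $\mathrm{Ext}(M^l,A)$, respectively. Hence the sequence

$$\mathrm{Ext}^1(M^{l+1},M)\to H^2_l\to \mathrm{Ext}^2(M^l,A)\to \mathrm{Ext}^2(M^{l+1},M) \tag{2.1}$$

is exact. Up to an overall sign, the last map is $\alpha\mapsto\alpha\otimes1-1\otimes\alpha$.

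The three orderings of $\mathcal V_3(\omega,\omega,C)$ together define a class
$$\gamma\in\mathrm{Ext}^2(M,A),$$
which glues the zero-forms to the gauge fields. We call a theory *interacting* if $\gamma\neq0$. The vertex of [1] comes instead from a class in $\mathrm{Ext}^2(A,M)$. The two groups can differ when $M$ is not invertible.

### 2.2 Solution

Throughout, endomorphisms of left modules act from the right.

**Proposition 1.** *Let $\mathcal P$ be a left module over an algebra $T$ with $\mathrm{Ext}^2_T(\mathcal P,\mathcal P)=0$. Then there is a theory on $A=\mathrm{End}_T\,\mathcal P$, $M=\mathrm{Ext}^1_T(\mathcal P,\mathcal P)$.*

*Proof.* Consider the dg algebra of endomorphisms of a projective resolution of $\mathcal P$. Choose representatives $\iota$ of its cohomology, a projection $\rho$ and a homotopy $h$. By the transfer theorem [9], the maps

$$\mathcal V_n=\rho\lambda_n,\qquad \lambda_n=\sum_{i+j=n}\pm(h\lambda_i)(h\lambda_j),\qquad h\lambda_1:=\iota, \tag{2.2}$$

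with the standard signs, define an $A_\infty$-structure on $\mathrm{Ext}_T^\bullet(\mathcal P,\mathcal P)$. If all arguments have degree at most one, the value has degree at most two. Since $\mathrm{Ext}_T^2=0$, the subspace $\mathrm{Ext}_T^0\oplus\mathrm{Ext}_T^1$ is closed under all $\mathcal V_n$. ∎

We apply this to an algebra $T$ containing a non-zero-divisor $u$ with $uT=Tu$. Put $R=T/uT$, and assume that conjugation by $u$ induces an automorphism $\pi$ of $R$ with $\pi^2=1$. Introduce $\kappa$ with $\kappa a=\pi(a)\kappa$ and $\kappa^2=1$. A linear section $a\mapsto\tilde a$ of $T\to R$ gives
$$\tilde a\tilde b=\widetilde{ab}+\phi(a,b)u \pmod{u^2}.$$
The cocycle $\phi\kappa$ represents the extension $T/u^2T\to R$ in $HH^2(R,R\kappa)$.

For an $R$-module $\mathcal P$, the only nonzero groups $\mathrm{Tor}^T_j(R,\mathcal P)$ are $\mathcal P$ for $j=0$ and the twisted module $\mathcal P^\pi$ for $j=1$. Change of rings therefore gives a natural exact sequence

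$$\begin{aligned}0\to\mathrm{Ext}^1_R(\mathcal P,\mathcal P')&\to\mathrm{Ext}^1_T(\mathcal P,\mathcal P')\to\mathrm{Hom}_R(\mathcal P^\pi,\mathcal P')\\&\xrightarrow{\ \partial\ }\mathrm{Ext}^2_R(\mathcal P,\mathcal P')\to\mathrm{Ext}^2_T(\mathcal P,\mathcal P')\to\mathrm{Ext}^1_R(\mathcal P^\pi,\mathcal P').\end{aligned}\tag{2.3}$$

The map into $\mathrm{Hom}_R$ records how $u$ acts on an extension.

The choice $\mathcal P=R$ gives a theory on $(R,R\kappa)$. To find its cubic vertex, resolve $R$ by $T\xrightarrow{\cdot u}T$, whose endomorphisms are $2\times2$ matrices over $T$. Represent $a$ by $\mathrm{diag}(u\tilde au^{-1},\tilde a)$ and $\kappa c$ by an upper right entry $\tilde c$. In degree zero, let $\rho$ read off the lower right entry modulo $u$.

Then $\iota(a)\iota(b)-\iota(ab)$ is the boundary of a lower left entry congruent to $\pm\phi(a,b)$. Boundaries of degree one come from upper left entries, which do not contribute to $\rho$. Only one ordering survives in (2.2):

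$$\mathcal V_3(a,b,C)=\pm\phi(a,b)\kappa\,C. \tag{2.4}$$

This is the cubic vertex of [1]. Other choices of $\mathcal P$ will give vertices that do not factorize.

### 2.3 Uniqueness

**Proposition 2.** *Suppose that:*

- *(a) $H^2_l=0$ for even $l\geq2$, and $\dim H^2_l\le1$ for odd $l$;*
- *(b) for every odd $l\ge3$ there is a bimodule map $\theta_l:M^{\otimes_A l}\to M$ whose pull-back $\mathrm{Ext}^2(M,A)\to\mathrm{Ext}^2(M^l,A)$ is injective.*

*Then any two interacting theories on $(A,M)$ are equivalent.*

*Proof.* Both cubic vertices are nonzero in the line $H^2_1$. A rescaling of $M$ and a quadratic redefinition make them equal.

Suppose that the theories agree in weights below $l$, where $l\geq 2$. Their difference in weight $l$ is a cocycle. If $l$ is even, it is exact and is removed by a redefinition of weight $l$.

If $l$ is odd, regard $\theta_l$ as a one-cocycle of weight $l-1$. The redefinition $\exp(c\,\theta_l)$ does not affect weights below $l$. In weight $l$ it adds $c\,[\theta_l,\mathcal V_3]$, where the bracket is Gerstenhaber's. The $A$-valued part of this term represents $\pm c\,\theta_l^*\gamma$, so by (b) the bracket spans $H^2_l$. A suitable $c$ makes the difference exact, and we remove it as before.

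The weights of the redefinitions tend to infinity, so their composition is well defined. ∎

## 3 Type-A

The theory of the free scalar is the input for everything that follows. Let $d\ge4$ and $\mathfrak g=so(d+2)=\mathfrak l\oplus\mathfrak p$, where $\mathfrak l$ is spanned by the Lorentz generators $L_{ab}$ and $\mathfrak p$ by the translations $P_a$. We use the following standard properties of the higher spin algebra $A_0=U(\mathfrak g)/J$ [6, 14].

- Its associated graded algebra is a domain.
- Under $\mathfrak g$ it contains each rectangular two-row Young diagram once. Under $\mathfrak l$ it contains each two-row diagram once.
- The ideal $J$ is generated by $c_2-\bar c$ and a space $\mathcal J$. Here $c_2$ is the Casimir element and $\bar c\ne0$. The space $\mathcal J$ consists of the symmetrized quadratic tensors that are antisymmetric of rank four or symmetric traceless of rank two.

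**Theorem 1.** *For every $d\ge4$ there is exactly one interacting theory on $(A_0,A_0\kappa)$, up to equivalence.*

### 3.1 Cohomology

**Lemma 3.** *Let $R$ be a quotient of $U(\mathfrak g)$ and let $X$ be an $R$-bimodule. Suppose that, under the adjoint action, $X$ is locally finite for $\mathfrak l$ and has no nonzero finite-dimensional $\mathfrak g$-submodule. Then $HH^i(R,X)$ embeds in $H^i(\mathfrak g,\mathfrak l;X)$ for $i=1,2$.*

*Proof.* For $R=U(\mathfrak g)/J'$ we have the five-term sequence
$$0\to HH^1(R,X)\to H^1(\mathfrak g,X)\to\mathrm{Hom}_{R\text{-}R}(J'/J'^2,X)\to HH^2(R,X)\to H^2(\mathfrak g,X). \tag{3.1}$$
The middle term vanishes because $J'$ is locally finite under $\mathfrak g$. Since $H^1(\mathfrak l)=H^2(\mathfrak l)=0$, the Hochschild–Serre sequence identifies absolute and relative cohomology in degrees at most two. ∎

**Lemma 4.** *We have $HH^1(A_0,A_0)=HH^1(A_0,A_0\kappa)=0$ and $\dim HH^2(A_0,A_0\kappa)\le1$. The $\pi$-invariant part of $HH^2(A_0,A_0)$ is zero.*

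*Proof.* On $A_0\kappa$ the translations act by anticommutators. These raise the filtration degree of every nonzero element, so Lemma 3 applies. The relative cochain spaces $\mathrm{Hom}_{\mathfrak l}(\Lambda^i\mathfrak p,A_0\kappa)$ are one-dimensional for $i=0,1,2$. The first differential sends $\kappa$ to the nonzero cochain $P_a\mapsto2P_a\kappa$. Thus $H^1=0$, $\dim H^2\le1$, and no nonzero relative two-cocycle is exact.

For coefficients in $A_0$, Whitehead's lemmas and (3.1) give $HH^1=0$. They also identify $HH^2$ with the space of bimodule maps $\psi:J/J^2\to A_0$. A $\pi$-invariant $\psi$ is $O(d+2)$-equivariant. It vanishes on $\mathcal J$, because the $O(d+2)$-types of $\mathcal J$ do not occur in $A_0$. (For $d=4$ the $\mathfrak g$-isomorphism $\Lambda^4\cong\Lambda^2$ is $\pi$-odd.)

It remains to consider the number $\psi(c_2-\bar c)$. Let $x=(x^{AB})$ be the matrix of generators of the symmetric algebra $S(\mathfrak g)$. Modulo the rank-two relation,
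$$3\,x^{[AB}x^{CD]}x_{CD}=2(x^3)^{AB}-\mathrm{tr}(x^2)\,x^{AB}\equiv-\tfrac{d}{d+2}\,\mathrm{tr}(x^2)\,x^{AB}.$$
So for $y\in\mathfrak g$, the element $c_2y\in U(\mathfrak g)$ is congruent modulo the ideal $(\mathcal J)$ to an $O(d+2)$-covariant expression of degree at most two. Such an expression is a multiple of $y$, and evaluation in $A_0$ shows that the multiple is $\bar c$. Hence $\psi(c_2-\bar c)\,y=0$, and $\psi=0$. ∎

### 3.2 Deformed Algebra

Following [1, 6], let $\mathcal O$ be generated by $y^a_\alpha$, $q_\alpha$ and $u$, with $a=1,\dots,d+1$, $\alpha=1,2$, and
$$[y^a_\alpha,y^b_\beta]=\delta^{ab}\epsilon_{\alpha\beta},\qquad [q_\alpha,q_\beta]=\epsilon_{\alpha\beta}(1+u),\qquad uq_\alpha=-q_\alpha u.$$
The $y$'s commute with $q_\alpha$ and $u$. This is an iterated Ore extension, so $u$ is not a zero divisor. The elements
$$t_{\alpha\beta}=\tfrac12\{y^a_\alpha,y^a_\beta\}+\tfrac12\{q_\alpha,q_\beta\}$$
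span $sp(2)$ and commute with $u$. Define
$$T=(\mathcal O/\mathcal Ot)^{sp(2)}. \tag{3.2}$$

At $u=0$ the symbols of the three $t$'s cut out a variety of codimension three, so they form a regular sequence. It follows that $\mathrm{Tor}_1^{U(sp(2))}(\mathcal O/u\mathcal O,\mathbb C)=0$, and $u$ acts injectively on $\mathcal O/\mathcal Ot$. Taking invariants is exact, so $T/uT$ is the oscillator realization [6] of $A_0$. Conjugation by $u$ induces $\pi$. Thus $T$ satisfies the assumptions of Sect. 2.2.

Lift $L_{ab}$ and $P_a$ to the invariant bilinears in $(y,y)$ and $(y,q)$. The only commutator that changes is $[P_a,P_b]=(1+u)L_{ab}$. Therefore $\phi\kappa$ restricts to the relative cocycle
$$(P_a,P_b)\mapsto L_{ab}\kappa, \tag{3.3}$$
which is not exact by the proof of Lemma 4. In particular, **the extension $T/u^2T\to A_0$ does not split**.

*Proof of Theorem 1.* The bimodule $A_0\kappa$ is invertible, so the vertex (2.4) has $\gamma\ne0$. Invertibility also turns (2.1) into
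$$HH^1(A_0,A_0\kappa^l)\to H^2_l\to HH^2(A_0,A_0\kappa^l)\xrightarrow{1-\pi^*}HH^2(A_0,A_0\kappa^l).$$
Lemma 4 now gives condition (a) of Proposition 2. For (b), take $\theta_l(C_1,\dots,C_l)=C_1\cdots C_l$, which is an isomorphism. ∎

In particular, this theory is equivalent to the Type-A theory of [1].

## 4 Five Dimensions

We now set $d=4$. After stating the main result we compute the Ext-groups between the modules attached to different helicities. The obstructions, the existence and the uniqueness are then derived in turn.

### 4.1 Higher Spin Algebra

Let $W$ be the Weyl algebra $[a_A,b^B]=\delta_A^B$, $A,B=1,\dots,4$. It is graded by the adjoint action of $N=\frac12\{a_A,b^A\}$, with $b$ of degree $1$ and $a$ of degree $-1$. The traceless bilinears in $a$ and $b$ span $\mathfrak g=sl(4)$. After indices are lowered with the invariant form of $\mathfrak l=sp(4)$, the automorphism $\pi$ exchanges $a$ and $b$, and $\pi(N)=-N$.

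For integers $m,n$ put
$$B_{m,n}=W_{m-n}/W_{m-n}(N-n).$$
Multiplication in $W$ gives maps $B_{m,n}\times B_{n,k}\to B_{m,k}$. The algebra $A_m=B_{m,m}$ is the higher spin algebra of helicity $m/2$, and $A_0$ is the algebra of Sect. 3 [4, 15].

A free CFT is specified by a nonempty finite list $I=(m_i)$ of doubled helicities, with repetitions allowed. Its higher spin algebra and twisted adjoint module are the block matrices
$$A=\bigoplus_{i,j}B_{m_i,m_j},\qquad \widehat M=\bigoplus_{i,j}B_{m_i,-m_j}\,\kappa .$$
The block $(i,j)$ has parity $m_i-m_j$. If $I$ is symmetric under a change of sign, then $\widehat M\cong A\kappa$ is the module used in [1]. We also need the ideal and the sub-bimodule
$$A^\circ=\bigoplus_{i,j}B_{m_i,0}B_{0,m_j},\qquad M=\bigoplus_{i,j}B_{m_i,0}B_{0,-m_j}\,\kappa .$$
We will see that both have finite codimension, and that $M=\widehat M$ unless $I$ contains both an entry $\ge2$ and an entry $\le-2$.

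**Theorem 2.** *For every list $I$ the following hold.*

- *(i) There is exactly one interacting theory on $(A,M)$, up to equivalence.*
- *(ii) If all $|m_i|\le1$, its cubic vertex factorizes. Otherwise $HH^2(A,\widehat M)=HH^2(A,M)=0$. In that case $A$ has no deformation along $\pi$, and the vertex is not equivalent to one of the form $\phi(\omega,\omega)C$.*
- *(iii) If $M\ne\widehat M$, there is no interacting theory on $(A,\widehat M)$.*
- *(iv) In the linearization over $AdS_5$, every gauge field in $A^\circ$ has a source that cannot be removed by a redefinition.*

### 4.2 Modules

Let $\mathcal C$ be the category of $W$-modules $X=\bigoplus_{n\in\mathbb Z}X_n$ with $N=n$ on $X_n$. The modules $Q_n=W/W(N-n)$ are projective generators, since $\mathrm{Hom}(Q_n,X)=X_n$. Their components are $(Q_n)_m=B_{m,n}$.

The category also contains the Fock modules $F_+=W/Wa$ and $F_-=W/Wb$. Put
$$r_n=\binom{|n|+1}{3},$$
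which vanishes exactly for $|n|\le1$. Then $(F_\pm)_n$ has dimension $r_n$ for $\pm n>0$ and is zero otherwise.

**Lemma 5.** *If $X\in\mathcal C$ has $X_m=0$ for some $m$, then $X$ is a direct sum of Fock modules. In particular, $X_0=0$.*

*Proof.* Both $X_{>m}$ and $X_{<m}$ are submodules. The $a$'s act locally nilpotently on the first, and the $b$'s on the second. The algebraic Stone–von Neumann theorem applies to each. ∎

This has two consequences.

First, $Q_m/W(Q_m)_0$ is the largest quotient of $Q_m$ that is a sum of Fock modules. It consists of $r_m$ copies of $F_{\mathrm{sgn}\,m}$. Therefore
$$B_{n,m}/B_{n,0}B_{0,m}=\bigoplus_\pm\mathrm{Hom}\big((F_\pm)_m,(F_\pm)_n\big). \tag{4.1}$$
So $A/A^\circ$ is a sum of at most two matrix algebras. The block $(i,j)$ of $\widehat M/M$ has dimension $r_{m_i}r_{m_j}$ if $m_im_j<0$ and is zero otherwise.

Second, Lemma 5 applied to $Q_0/W(Q_0)_m$ gives
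$$B_{0,m}B_{m,0}=A_0 . \tag{4.2}$$
Hence adding a scalar to $I$ replaces $(A,M,\widehat M)$ by a Morita equivalent triple. This changes none of the cohomology groups under study. The theory we construct respects blocks, so it restricts to sublists.

We may therefore assume that $0\in I$. Let $e$ be the idempotent of one scalar. Then
$$eAe=A_0,\qquad A^\circ=AeA,\qquad M=Ae\widehat M .$$

Consider the left $A_0$-modules $\mathcal P_m=B_{0,m}$. They satisfy $\mathcal P_m^\pi\cong\mathcal P_{-m}$.

**Lemma 6.** *We have $\mathrm{Hom}_{A_0}(\mathcal P_m,\mathcal P_n)=B_{m,n}$ and $\mathrm{Ext}^1_{A_0}(\mathcal P_m,\mathcal P_n)=0$. The space $\mathrm{Ext}^2_{A_0}(\mathcal P_m,\mathcal P_n)$ has dimension $r_mr_n$ if $mn<0$ and is zero otherwise.*

*Proof.* We first compute $\mathrm{Ext}_{\mathcal C}(F_\pm,Q_n)$. Let $W(n)$ be the free graded module on a generator of degree $n$. On the category of all graded $W$-modules, $z=N-\deg$ is central, and $\mathcal C$ is the subcategory where $z=0$. The map $z$ is injective on $W(n)$, with cokernel $Q_n$. Rees's change of rings lemma gives
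$$\mathrm{Ext}^i_{\mathcal C}(F_+,Q_n)=\mathrm{Ext}^{i+1}_{\rm graded}(F_+,W(n)).$$

The Koszul resolution of $F_+$ in the four commuting $a$'s starts with $W(2)$ and ends with $W(-2)$. So the right-hand side vanishes unless $i=3$. For $i=3$ it is the part of $W/aW\cong\mathbb C[b]$ of degree $-2-n$. This has dimension $r_n$ for $n<0$ and is zero otherwise. Applying $\pi$ gives the result for $F_-$.

Now take a free resolution $G$ of $\mathcal P_m$ over $A_0$, and let $K$ be the cone of $Q_0\otimes_{A_0}G\to Q_m$. The component of $K$ with $N=0$ is acyclic. By Lemma 5 its cohomology modules are sums of Fock modules. They lie in non-positive cohomological degrees, and $H^0(K)=Q_m/W(Q_m)_0$. It follows that
$$\mathrm{Ext}^{i}_{\mathcal C}(K,Q_n)=0\quad(i\le2),\qquad \mathrm{Ext}^3_{\mathcal C}(K,Q_n)=\mathrm{Ext}^3_{\mathcal C}(F_{\mathrm{sgn}\,m},Q_n)^{\oplus r_m}.$$
Finally, $\mathrm{Hom}_{\mathcal C}(Q_0\otimes_{A_0} G,Q_n)=\mathrm{Hom}_{A_0}(G,\mathcal P_n)$ and $Q_m$ is projective. The long exact sequence of the cone gives all three assertions. ∎

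For $\mathcal P=\bigoplus_i\mathcal P_{m_i}=eA$ we obtain
$$\mathrm{End}_{A_0}\mathcal P=A,\qquad \mathrm{Hom}_{A_0}(\mathcal P^\pi,\mathcal P)=\widehat M .$$

**Lemma 7.** *Let $Y$ be $A$ or $\widehat M$, and let $X$ be a complex of $A$-bimodules in non-positive degrees. The restriction map*
$$\mathrm{Ext}^i(X,Y)\to\mathrm{Ext}^i_{A_0\text{-}A_0}(eXe,eYe)$$
*is injective for $i\le2$.*

*Proof.* By Lemma 6, the cone of $Y\to R\mathrm{Hom}_{A_0}(eA,eY)$ has cohomology only in degrees $\ge2$. By adjunction, $\mathrm{Ext}^i(X,Y)$ then injects into $\mathrm{Ext}^i_{A_0\text{-}A}(eX,eY)$ for $i\le2$.

As a right module $eY\cong eA$. The same argument now applies on the right. The required version of Lemma 6 follows from the anti-automorphism $a\mapsto ia$, $b\mapsto ib$, which sends $B_{m,n}$ to $B_{-n,-m}$. ∎

### 4.3 Obstructions

**Lemma 8.** *$HH^2(A_m,B_{m,-m}\kappa)=0$ for $|m|\ge2$.*

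*Proof.* The algebra $A_m$ is a quotient of $U(\mathfrak g)$. Symbols of elements of $B_{m,-m}$ lie in the domain $\mathbb C[a,b]/(a\cdot b)$, so the anticommutator with $P_a$ raises the filtration degree. Hence Lemma 3 applies.

As an $sp(4)$-module, $B_{m,-m}$ is a quotient of $\bigoplus_kS^{k+2|m|}\otimes S^k$, where $S^k=S^k\mathbb C^4$ is irreducible. The module $\Lambda^2\mathfrak p=S^2$ occurs in the $k$-th summand only if $S^{k+2|m|}\subset S^k\otimes S^2$. This requires $|m|\le1$. So for $|m|\geq 2$ there are no relative two-cochains. ∎

*Proof of (ii).* If all $|m_i|\le1$, then $A^\circ=A$ by (4.1). The pair $(A,M)$ is then Morita equivalent to $(A_0,A_0\kappa)$. Thus $M$ is invertible and $\gamma$ factorizes.

Suppose that $I$ contains some $m$ with $|m|\ge2$. By Lemma 7, $HH^2(A,\widehat M)$ injects into $HH^2(A_0,A_0\kappa)$. This map factors through the corresponding group for the sublist $(0,m)$. That group is zero by (4.2) and Lemma 8. Hence $HH^2(A,\widehat M)=0$.

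The quotient $\widehat M/M$ is a sum of bimodules $\mathrm{Hom}(L,L')$, with $L$ and $L'$ simple modules killed by $e$. Modules killed by $e$ are closed under extensions and are semisimple. Therefore $HH^1(A,\widehat M/M)=0$, and $HH^2(A,M)=0$ follows. ∎

*Proof of (iii).* In this case both Fock modules have a nonzero component in $I$. By Lemma 5, no nonzero object of $\mathcal C$ vanishes in all degrees belonging to $I$. So enlarging $I$ to a symmetric list is a Morita equivalence. For a symmetric list $\widehat M=A\kappa$ is its own inverse, and $\mathrm{Ext}^2(\widehat M,A)=HH^2(A,\widehat M)=0$. ∎

### 4.4 Existence

Regard $\mathcal P$ as a module over the algebra (3.2), with $u$ acting by zero. Then $\mathrm{End}_T\,\mathcal P=A$. By Lemma 6 and (2.3), the groups $\mathrm{Ext}^1_T(\mathcal P,\mathcal P)$ and $\mathrm{Ext}^2_T(\mathcal P,\mathcal P)$ are the kernel and cokernel of the bimodule map
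$$\partial:\widehat M\to\mathrm{Ext}^2_{A_0}(\mathcal P,\mathcal P).$$

We claim that **$\partial$ is surjective with kernel $M$**. This is a statement about individual blocks, so we may take $I$ symmetric.

Since $\mathcal P_0$ is projective, $e$ annihilates the target from the left. Thus $\partial$ vanishes on $M=Ae\widehat M$. By (4.1) and Lemma 6, $\widehat M/M$ and the target have the same finite dimension. It suffices to prove injectivity on $\widehat M/M$.

This quotient is either zero or a sum of two non-isomorphic simple bimodules. They contain the classes of the isomorphisms $\mathcal P_m^\pi\cong\mathcal P_{-m}$ for $m\ge2$ and for $m\le-2$, respectively. We must show that $\partial$ kills none of these isomorphisms.

Suppose that it kills one. By (2.3) there is an extension of $T$-modules
$$0\to\mathcal P_m^\pi\to\widetilde{\mathcal P}\to\mathcal P_m\to0$$
in which $u$ induces the identity of $\mathcal P_m^\pi$. We derive a contradiction in two steps.

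The first step is to lift the action of $A_m$. Since $\mathrm{Ext}^1_{A_0}(\mathcal P_m,\mathcal P_m^\pi)=0$, an extension class is determined by the action of $u$. So the pull-back and the push-forward of our class by any $a\in A_m$ coincide, and $a$ lifts to an endomorphism of $\widetilde{\mathcal P}$. Consequently, $\mathrm{End}_T\,\widetilde{\mathcal P}$ is a square-zero extension of $A_m$ by
$$\mathrm{Hom}_{A_0}(\mathcal P_m,\mathcal P_m^\pi)=B_{m,-m}\kappa.$$
It splits by Lemma 8. Thus $\widetilde{\mathcal P}$ is a $T$–$A_m$-bimodule.

The second step is to return to the scalar. By (4.2) and Morita theory, $B_{m,0}$ is a projective left $A_m$-module and $\mathcal P_m\otimes_{A_m}B_{m,0}=A_0$. The $T$–$A_0$-bimodule $\widetilde{\mathcal P}\otimes_{A_m}B_{m,0}$ is therefore an extension of $A_0$ by $A_0^\pi$ in which $u$ induces the identity. Any lift of $1$ identifies it with $T/u^2T$ as a left module. The right action of $A_0$ then gives an algebra homomorphism $A_0\to T/u^2T$ that splits the projection. This contradicts Sect. 3.2 and proves the claim.

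Proposition 1 now yields a theory on $(A,M)$, with vertices (2.2). Choose the resolution and the maps $\iota,\rho,h$ block by block. The block $(e,e)$ is then the Type-A theory, so $\gamma\ne0$. This proves existence in (i).

The argument also explains the missing zero-forms. They are paired by $\partial$ with the classes in $\mathrm{Ext}^2_{A_0}(\mathcal P,\mathcal P)$, and the two cancel in $\mathrm{Ext}_T$.

### 4.5 Uniqueness

We verify the assumptions of Proposition 2. The right module $eM=\kappa\,eA$ is projective. By induction $eM^l=\kappa^l\,eA$, and so $eM^le=A_0\kappa^l$.

Lemmas 7 and 4 give $\mathrm{Ext}^1(M^{l+1},\widehat M)=0$. Moreover, $\mathrm{Hom}(M^{l+1},\widehat M/M)=0$, because $M=AeM$ while $e$ kills $\widehat M/M$. Hence $\mathrm{Ext}^1(M^{l+1},M)=0$. By (2.1) and Lemma 7 we obtain injections
$$H^2_l\hookrightarrow\mathrm{Ext}^2(M^l,A)\hookrightarrow HH^2(A_0,A_0\kappa^l).$$
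Their composite is induced by restricting cochains to $e(A\oplus M)e$. It therefore factors through the group $H^2_l$ of the Type-A theory. This proves (a).

For (b), let $\theta_l(C_1,\dots,C_l)=C_1\cdots C_l$ be the product in the algebra $A\oplus\widehat M$, with $\kappa^2=1$. For odd $l$ it lies in $M$, since $M\cdot M\subset A$. On the block $(e,e)$ this map is an isomorphism, so its pull-back is injective by Lemma 7. This completes the proof of (i). ∎

### 4.6 Free Limit

Linearize (1.1) around a flat $\mathfrak g$-connection $\Omega$ describing $AdS_5$. The source of $\omega$ is the sum of the orderings of $\mathcal V_3(\Omega,\Omega,C)$. It represents the image of $\gamma$ in $\mathrm{Ext}^2_{\mathfrak g}(M,A)$.

A gauge field is a component $\lambda(\omega)$, where $\lambda:A\to V$ is a $\mathfrak g$-map to a finite-dimensional module. Call $\lambda$ *unsourced* if $\lambda\circ\gamma=0$ in $\mathrm{Ext}^2_{\mathfrak g}(M,V)$. This means that the source can be absorbed into a shift of $\lambda(\omega)$ linear in $\Omega$ and $C$. Statement (iv) says that every unsourced $\lambda$ vanishes on $A^\circ$.

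*Proof of (iv).* The algebra $A$ is a union of finite-dimensional $\mathfrak g$-submodules $V'$. The left and right actions of $V'$ are $\mathfrak g$-maps natural in the bimodule, so they commute with $\gamma$. If $\lambda$ is unsourced, then so is
$$A\to\mathrm{Hom}(V'\otimes V',V),\qquad x\mapsto\big(v\otimes v'\mapsto\lambda(vxv')\big).$$
The common kernel of all unsourced maps is therefore a two-sided ideal. It suffices to show that it contains $e$.

If it does not, then $x\mapsto\mathrm{tr}(exe)$ is unsourced, where $\mathrm{tr}$ is the invariant projection of $A_0$ onto its unit. By (2.4) and (3.3), its source on the block $(e,e)$ is, up to sign,
$$(P_a,P_b)\mapsto\big(C\mapsto\mathrm{tr}(L_{ab}\kappa C)\big).$$
This is a relative cocycle with values in $(A_0\kappa)^*$. It is nonzero, because $\bar c\ne0$ makes $\mathrm{tr}(xy)$ a nonzero multiple of the Killing form on $\mathfrak g$.

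It is also not exact. Absolute and relative cohomology agree in degree two, by duality with homology. The relative cochain spaces of degrees zero and one are lines, and the differential between them is nonzero because $\mathrm{tr}(P_aP^a)\neq0$. So every relative one-cochain is closed. This contradiction proves (iv). ∎

### 4.7 Comments

*Maximal supersymmetry.* The $\mathcal N=4$ multiplet has helicities $1,\frac12,0,-\frac12,-1$ with multiplicities $1,4,6,4,1$. Adjoin four pairs of fermionic oscillators to $W$, with symmetrically ordered number operator $N_F$. Then $A$ is the algebra of polynomials commuting with $N+N_F$, taken modulo $N+N_F$. This is the associative algebra underlying [5]. Theorem 2 gives its unique interacting theory on $M$. It also shows that the associative deformation anticipated in [4] does not exist for this multiplet.

Here both $A/A^\circ$ and $\widehat M/M$ are two-dimensional. The two discarded zero-forms are the Lorentz scalars in the blocks $(2,-2)$ and $(-2,2)$. They span a trivial quotient of the $\mathfrak g$-module $\widehat M$, so the free equations force them to be constant. The scalar fields of these blocks enter $M$ through their gradients. In [5] the zero-forms are defined by a constraint rather than a quotient, and these scalars appear undifferentiated. We have not added potentials for them.

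*Minimal and real forms.* Let $\Gamma$ be a finite group of automorphisms and graded anti-automorphisms of $(A\oplus M,\mathcal V_2)$, possibly antilinear, that fixes $\gamma$. Then $\Gamma$ is a symmetry of the full theory in a suitable frame.

Indeed, by the proof of Proposition 2, the theories with a given $\gamma$ form one orbit of the group $G$ of redefinitions with identity linear part. The stabilizer of a theory in $G\rtimes\Gamma$ is thus an extension of $\Gamma$ by a pro-unipotent group. Averaging weight by weight splits this extension and conjugates the splitting to the standard copy of $\Gamma$.

For the $\mathcal N=4$ multiplet, let $\tau$ be the anti-involution that multiplies every oscillator by $i$, with $\tau(\kappa)=\pm\kappa$. Since $\mathrm{Ext}^2(M,A)$ is a line, exactly one of the two signs fixes $\gamma$. The truncation $\tau\Phi=-\Phi$ is then consistent. It gauges $hs(2,2|4)$ together with the $U(1)_Y$ generator, which is omitted in [5]. A reality condition commuting with $\tau$ is imposed in the same way, after adjusting the phase of its action on $M$.

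*Scope.* The vertices (2.2) are defined recursively and depend on a choice of linear splittings. We do not have closed expressions for them, and we make no claim about locality. Uniqueness holds among $A_\infty$-structures, so it does not exclude vertices that exist only without matrix factors. Theorem 1 stops at $d=4$ because $\Lambda^2\mathfrak p$ is reducible for $d=3$, where a second coupling is known to appear [1, 3].
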